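# An elementary proof of the Airy approximation in a slowly varying waveguide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niclas and Seppecher showed that, near a locally resonant point of a waveguide of slope $\eta$, the surface field is an Airy function up to an $L^2$ error $O(\eta^{1/3})$. Their proof rests on uniform asymptotics for all the modal Green functions. We give a short self-contained proof using an energy estimate, one explicit approximate solution and a Wronskian. It needs no hypothesis on the other modes.

## 1. The theorem

Fix $0<h_-<h_+$, an integer $N\ge1$, and $\theta,r>0$. The positive constants $c,C,\eta_0$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on these five numbers.

Let $h\in C^2(\mathbb R)$ equal $h_\pm$ near $\pm\infty$, and assume
$$0\le h'\le\eta,\qquad |h''|\le\eta^2,\qquad k=\frac{N\pi}{h(x^\star)},\qquad h'(x^\star)\ge\theta\eta. \tag{1}$$
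The waveguide is $\Omega=\{0<y<h(x)\}$. Put $e_0=1$ and $e_n(s)=\sqrt2\cos n\pi s$ for $n\ge1$. The local modes and wavenumbers are
$$\varphi_n=h^{-1/2}e_n(y/h),\qquad k_n=\sqrt{k^2-n^2\pi^2/h^2}.$$
Square roots are taken in $[0,\infty)\cup i[0,\infty)$.

Let $R=r\eta^{-1/3}$ and $\Gamma=(x^\star-R,x^\star+R)$. Let $f=f_N(x)\varphi_N$, where $f_N\in L^2$ has compact support in $[x^\star+R,\infty)$. We consider weak solutions of
$$\Delta u+k^2u=-f\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega,\qquad u\text{ outgoing}. \tag{2}$$
Outgoing means that each $u_n=\int_0^hu\varphi_n\,dy$ satisfies $u_n'=\pm ik_nu_n$ near $\pm\infty$. Finally, set
$$L=\eta\,|\operatorname{supp}h'|,\qquad \|f\|_*=\|f_N\|_{L^2}+\int k_N^{-1/2}|f_N|\,dx.$$

**Theorem.** *If $\eta\le\eta_0$, problem (2) has a unique solution. With $\alpha^3=2N^2\pi^2h'(x^\star)/h(x^\star)^3$, there is $z\in\mathbb C$ such that*
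$$\big\|u(\cdot,0)-z\operatorname{Ai}\big(\alpha(x^\star-\cdot)\big)\big\|_{L^2(\Gamma)}\le C\sqrt L\,\|f\|_*\,\eta^{1/3}.$$

### Previous results

This is Theorem 2 of Niclas and Seppecher [1], which they call their key result. Our assumptions on the source are the standing assumptions of their Section 3. The Airy law itself was known earlier from formal asymptotics; see for instance [4].

The only proof I know is the one in [1]. It Taylor-expands an approximation of the whole field due to Bonnetier, Niclas, Seppecher and Vial [2]; the sequel [3] relies on the same approximation. Most of the work lies in [2]. That paper applies Olver's error bounds separately to the propagating, evanescent and resonant Green functions, and then controls mode coupling by a Born approximation.

In [1] the bound is written $C_4\eta^{1/3}$. The two factors displayed above are implicit in $C_4$.

* **The source.** By linearity, some norm of $f$ must appear. The proof in [1] uses $\|f\|_{L^2}$. In its Proposition 1 it also absorbs into $O(\cdot)$ a factor $\int q_kf_N$, where $|q_k|\asymp k_N^{-1/2}$. These account for the two terms of $\|f\|_*$. For a source of bounded length at distance at least $c/\eta$ from $x^\star$, the norm $\|f\|_*$ is comparable to $\|f\|_{L^2}$.
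* **The length.** For a profile $h(x)=h_0(\eta x)$, $L$ is a fixed number. The theorem imported from [2] assumes a bound on $L$, and its constant depends on that bound [2, Assumption 1 and Remark 3]. This is not repeated in [1]. The Appendix shows that the factor $\sqrt L$ cannot be removed.

### What is new

The proof in Sections 2–5 replaces both the use of [2] and the argument of [1]. It needs no Green function asymptotics, turning-point theory or Born approximation. Its tools are integration by parts, the inequalities of Cauchy–Schwarz and Gronwall, and, for existence only, the Fredholm alternative.

It also proves more. Unlike [1], we do not assume that $N$ is the only locally resonant mode. Nor do we need $k$ to avoid the cut-offs $n\pi/h_\pm$ of the other modes.

Several ingredients are classical. The first-order modal system follows [6]. Lemma 1 is a Rellich–Morawetz estimate; see [7, 8] for Dirichlet waveguides. Lemma 2 uses the Liouville–Green substitution [5]. The corrector in (9) is similar in purpose to the boundary modes of [9].

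## 2. The first-order system

Translate so that $x^\star=0$. A prime denotes $d/dx$. A dot denotes $h\,d/dx$, the derivative in $t=\int dx/h$. Integrals with no stated measure are taken in $dt$, which is comparable to $dx$.

Let $H=L^2(0,1)$ and $V=H^1(0,1)$. Let $D=s\partial_s:V\to H$, with adjoint $D^*:H\to V^*$. Define $Q:V\to V^*$ by
$$\langle Qv,\psi\rangle=k^2h^2\langle v,\psi\rangle-\langle v_s,\psi_s\rangle .$$
Then $Qe_n=Q_ne_n$, where $Q_n=k^2h^2-n^2\pi^2$ and $\dot Q_n=2k^2h^2h'\asymp h'$.

Put $v(x,s)=u(x,hs)$ and $p(x,s)=h\,u_x(x,hs)$. The chain rule, and the weak form of (2) tested on products $\zeta(x)\psi(y/h)$, give
$$\dot v=p+h'Dv+g,\qquad \dot p=-Qv-h'D^*p+g^*, \tag{3}$$
with $g=0$, $g^*=-Fe_N$ and $F=h^{3/2}f_N$.

More generally, let $(v,p)\in L^2_{\rm loc}(\mathbb R;V\times H)$ solve (3) with any compactly supported $(g,g^*)\in L^2(\mathbb R;H\times V^*)$. Write $v=\sum a_ne_n$ and $p=\sum b_ne_n$. The solution is outgoing if $b_n=\pm i\sqrt{Q_n}\,a_n$ near $\pm\infty$. Define the functions of $x$
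$$U^2=\|v\|_V^2+\|p\|_H^2,\qquad G=\|g\|_H+\|g^*\|_{V^*},\qquad E_n=|b_n|^2+Q_n|a_n|^2 .$$
Set $\rho=h'Dv+g$ and $\sigma=-h'D^*p+g^*$, with coefficients $\rho_n,\sigma_n$. Then
$$\dot a_n=b_n+\rho_n,\qquad \dot b_n=-Q_na_n+\sigma_n,\qquad \|\rho\|_H+\|\sigma\|_{V^*}\le2h'U+G. \tag{4}$$
Consequently
$$(\bar a_nb_n)^{\displaystyle\cdot}=|b_n|^2-Q_n|a_n|^2+\bar\rho_nb_n+\bar a_n\sigma_n, \tag{5}$$
$$\dot E_n=\dot Q_n|a_n|^2+2\operatorname{Re}\big(\bar b_n\sigma_n+Q_n\bar a_n\rho_n\big). \tag{6}$$

## 3. The energy estimate

Let $K=\lceil Nh_+/h_-\rceil$. Then $kh\le K\pi$, so $-Q_n\ge\max(1,cn^2)$ for $n>K$. With $(Q_n)_-=\max(0,-Q_n)$, we measure the evanescent part of the field by
$$Z^2=\sum_n\chi_n\big(|b_n|^2+|Q_n||a_n|^2\big),\qquad \chi_n=\min\big(1,(Q_n)_-\big).$$

**Lemma 1.** *If $\eta\le\eta_0$, every outgoing solution of (3) satisfies*
$$\int\big(h'U^2+Z^2\big)+\max_{n\le K}\,\sup_xE_n\le C\int GU .$$

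*Proof.* Put $S=\int GU$ and $X=\int h'U^2$; both are finite. We integrate over an arbitrarily large interval containing the supports of $h'$ and $G$. Summation over $n$ is justified because $\sum(|\rho_nb_n|+|a_n\sigma_n|)\le(2h'U+G)U$.

*Step 1: flux.* The coupling terms cancel in
$$\sum_n(\bar\rho_nb_n+\bar a_n\sigma_n)=\langle p,g\rangle+\langle g^*,v\rangle .$$
Integrate the imaginary part of (5) and sum over $n$. The nonnegative numbers $\operatorname{Re}\sqrt{Q_n}\,|a_n|^2$, taken at the two ends, add up to at most $S$. At the ends, $E_n=2\max(Q_n,0)|a_n|^2$. Hence $0\le E_n\le CS$ there.

*Step 2: evanescent part.* Multiply the real part of (5) by $\chi_n$, integrate by parts and sum. The outgoing condition gives $[\chi_n\operatorname{Re}\bar a_nb_n]\le0$ for the boundary term, and $|\dot\chi_n|\le Ch'$. Therefore
$$\int Z^2\le C(X+S).$$

*Step 3: monotonicity of $h$.* Put
$$E=\sum_{n\le K}E_n,\qquad P^2=\sum_n\big(|b_n|^2+|Q_n||a_n|^2\big).$$
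Then $Z\le P\le CU$ and $U^2\le C\big(P^2+\sum_{n\le K}|a_n|^2\big)$. For $n\le K$, the last term of (6) is $O\big(P(h'U+G)\big)$. Summing (6) and using Young's inequality, we find a constant $\Lambda>0$ with
$$\dot E\ge h'(cU^2-\Lambda P^2)-CGU .$$
We have $\chi_n=1$ for $n>K$, and $(Q_n)_-|a_n|\le CZ$ for $n\le K$. Thus
$$P^2-E\le2\sum_{n\le K}(Q_n)_-|a_n|^2+Z^2\le CUZ .$$
By Young's inequality again,
$$h^{-\Lambda}(h^\Lambda E)^{\displaystyle\cdot}=\dot E+\Lambda h'E\ge c\,h'U^2-C\eta Z^2-CGU .$$
Multiply by $h^\Lambda$ and integrate. By Step 1, $X\le CS+C\eta\int Z^2$. With Step 2 and $\eta$ small, this gives $X+\int Z^2\le CS$.

Finally, (6) gives $\int|\dot E_n|\le C(X+S)$ for $n\le K$. Hence $\sup E_n\le CS$. ∎

**Existence and uniqueness.** If $f=0$, Lemma 1 gives $h'U=0$, so $\rho=\sigma=0$. Each pair $(a_n,b_n)$ then solves a homogeneous linear ODE and vanishes near $x=0$, where $h'>0$. Hence $u=0$.

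For large $T$, problem (2) is equivalent to the variational problem on $H^1(\Omega\cap\{|x|<T\})$ with the bounded form
$$\iint\big(\nabla u\cdot\nabla\bar\Psi-k^2u\bar\Psi\big)\,dx\,dy-\sum_{x=\pm T}\sum_nik_nu_n\bar\Psi_n .$$
Since $-ik_n\ge0$ for $n>K$, this form is coercive plus compact. By the Fredholm alternative, uniqueness implies existence.

## 4. An approximate solution

By linearity, assume $\|f\|_*=1$. Write $q=Q_N=h^2k_N^2$ and $\ell=\theta/(2\eta)$, and take $\eta$ so small that $R\le\ell$. By (1), $q$ is nondecreasing and has the sign of $x$, and
$$h'\asymp\eta\ \text{ on }[-\ell,\ell],\qquad |q|\asymp\min(\eta|x|,1),\qquad \dot q=O(\eta),\qquad \ddot q=O(\eta^2). \tag{7}$$

Let $w$ be the outgoing solution of the scalar equation
$$\ddot w+qw=-F. \tag{8}$$
It exists by variation of constants. Indeed, the homogeneous solution $w_-$ that decays at $-\infty$ can be taken real, so it is not outgoing at $+\infty$. We need only upper bounds on $w$.

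**Lemma 2.** *We have $|w|+|\dot w|\le Cq^{-1/4}$ for $x\ge R$, and $\int_{x<R}\big(\eta^{2/3}|w|^2+|\dot w|^2\big)\le C$.*

*Proof.* Put
$$m=q^{-1/4},\qquad M=\sup_{x\ge R}\big(|w|/m+m|\dot w|\big)<\infty,\qquad \mathcal E=|\dot w|^2+q|w|^2 .$$
Note that $\int|F|\le C\int m|F|\le C$. As in Step 1 above, $\mathcal E(+\infty)\le C\int|Fw|\le CM$. For $x\ge0$ we have $\dot{\mathcal E}\ge-2|F|\sqrt{\mathcal E}$, so $\sqrt{\mathcal E}\le C(\sqrt M+1)$. This bounds $|w|/m+m|\dot w|$ for $x\ge\ell$, where $q\asymp1$.

On $[R,\ell]$ use the vector $Y=(w/m,\ m\dot w-\dot mw)$, which satisfies
$$\dot Y_1=m^{-2}Y_2,\qquad \dot Y_2=-m^{-2}Y_1-m\ddot m\,Y_1-mF .$$
The terms in $m^{-2}$ only rotate $Y$. So the derivative of $|Y|$ has modulus at most $|m\ddot m||Y|+m|F|$. By (7),
$$|m\dot m|\le C\eta q^{-3/2}\le C,\qquad \int_{R<x<\ell}|m\ddot m|\le C\int_R^\infty\eta^2(\eta x)^{-5/2}dx\le C .$$
The first bound gives $|Y|\asymp|w|/m+m|\dot w|$. Gronwall's inequality, applied backwards from $\ell$, now gives $M\le C(\sqrt M+1)$. Thus $M\le C$, which implies the first claim.

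In particular, $|w|\le C\eta^{-1/6}$ and $\mathcal E\le C\eta^{1/3}$ at $x=R$. On $[0,R]$ the energy $\mathcal E$ is nondecreasing. So $|\dot w|\le C\eta^{1/6}$ there, and hence $|w|\le C\eta^{-1/6}$. Integrating by parts,
$$\int_{x<0}\big(|\dot w|^2+|q||w|^2\big)=\operatorname{Re}(\bar w\dot w)(0)\le C .$$
By Cauchy–Schwarz, $|w|\le C\eta^{-1/6}$ on $[-R,0]$ too. For $x\le-R$ we have $|q|\ge c\eta^{2/3}$. The second claim follows. ∎

We now bend the wave fronts of $we_N$ so that they meet the upper wall almost at right angles. Put
$$\mu=\min(h',\eta^2),\qquad \beta=h'-\mu,\qquad \xi=\tfrac12s^2e_N,$$
$$v^0=we_N+\beta\dot w\,\xi,\qquad p^0=\dot we_N-\beta w\,(De_N+q\xi). \tag{9}$$
We use $\beta$ rather than $h'$ so that the residual is dominated by $h'$, the weight in Lemma 1. A tilde marks quantities formed from the error $(\tilde v,\tilde p)=(v-v^0,p-p^0)$.

**Lemma 3.** $\displaystyle\int\big(h'\tilde U^2+\tilde Z^2\big)+\max_{n\le K}\,\sup_x\tilde E_n\le CL\eta .$

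*Proof.* We have $\xi_s=se_N+\frac12s^2\partial_se_N$, and the second term vanishes at $s=0,1$. Integrating that term by parts gives
$$Q\xi=q\xi+De_N-D^*e_N .$$
Insert (9) into (3), and use this identity and (8). The error is then an outgoing solution of (3) with sources
$$\begin{aligned}
\tilde g&=\beta F\xi+\mu w\,De_N-\dot w\,(\dot\beta-\beta h'D)\xi,\\
\tilde g^*&=-\mu\dot w\,D^*e_N+w\,(\dot\beta+\beta h'D^*)(De_N+q\xi)+\beta\dot q\,w\,\xi .
\end{aligned}$$
Where $h'\le\eta^2$, both $\beta$ and $\dot\beta$ vanish almost everywhere. Elsewhere $\mu=\eta^2$. Hence $|\dot\beta|+\beta h'+\beta\dot q\le C\mu$. Since $\mu,\beta\le h'\le\eta$, we get
$$\tilde G^2\le Ch'J,\qquad J=\mu\big(|w|^2+|\dot w|^2\big)+\eta|F|^2 .$$
Split the line at $R$ and $\ell$, and apply Lemma 2. Since $L\ge h_+-h_-$,
$$\int J\le C\Big(\eta^{4/3}+\eta^2\int_0^\ell(\eta x)^{-1/2}dx+\eta^2|\operatorname{supp}h'|+\eta\Big)\le CL\eta .$$
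By Cauchy–Schwarz and Lemma 1,
$$\Big(\int\tilde G\tilde U\Big)^2\le CL\eta\int h'\tilde U^2\le CL\eta\int\tilde G\tilde U .$$
So $\int\tilde G\tilde U\le CL\eta$, and Lemma 1 gives the claim. ∎

## 5. Proof of the Airy estimate

**The other modes are negligible.** For small $\eta$ we have $|q|\le1$ on $\Gamma$, and $Q_n=q+(N^2-n^2)\pi^2$. So on $\Gamma$,
$$|\tilde a_n|^2\le\tilde E_n\quad(n<N),\qquad \sum_{n>N}|\tilde a_n|\le C\Big(\sum_{n>N}n^2|\tilde a_n|^2\Big)^{1/2}\le C\tilde Z .$$
Since $u(x,0)=\sum a_ne_n(0)$, formula (9) and Lemma 3 give
$$|u(x,0)-\sqrt2\,a_N|\le C\big(\eta|\dot w|+\sqrt{L\eta}+\tilde Z\big).$$
As $|\Gamma|=2r\eta^{-1/3}$, Lemmas 2 and 3 yield
$$\|u(\cdot,0)-\sqrt2\,a_N\|_{L^2(\Gamma)}\le C\sqrt L\,\eta^{1/3}. \tag{10}$$

**Bounds for mode $N$.** The source vanishes for $x<R$. There we have
$$|\rho_N|\le Ch'\|v\|_V,\qquad |\sigma_N|\le Ch'\|p\|_H,\qquad \eta|\tilde a_N|^2\le C\big(h'\tilde U^2+\tilde Z^2\big).$$
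The last bound holds because $h'\asymp\eta$ on $[-\ell,R]$ and $q\le-c$ for $x\le-\ell$. Split $(v,p)$ into (9) and the error. Lemmas 2 and 3 give, in $L^2(-\infty,R)$,
$$\|a_N\|\le C\sqrt L\,\eta^{-1/3},\qquad \|\rho_N\|\le C\sqrt L\,\eta^{2/3},\qquad \|\sigma_N\|\le C\sqrt L\,\eta. \tag{11}$$

**Comparison with Airy functions.** Let
$$\phi_1=\operatorname{Ai}(-\alpha x)\ \text{ on }I_1=(-\infty,R),\qquad \phi_2=\operatorname{Bi}(-\alpha x)\ \text{ on }I_2=\Gamma .$$
Both solve $\phi''+\alpha^3x\phi=0$, and $\phi_1'\phi_2-\phi_1\phi_2'=\alpha/\pi$. Taylor's formula gives $k_N^2=\alpha^3x+O(\eta^2x^2)$ on $\mathbb R$. Therefore
$$\ddot\phi_j+q\phi_j=hh'\phi_j'+O(\eta^2x^2)\,\phi_j .$$
Now $\alpha\asymp\eta^{1/3}\asymp1/R$, and $\operatorname{Ai},\operatorname{Ai}'$ decay exponentially at $+\infty$. Rescaling gives, in $L^2(I_j)$,
$$\|\ddot\phi_j+q\phi_j\|\le C\eta^{7/6},\qquad \|\dot\phi_j\|\le C\eta^{1/6},\qquad \|\phi_j\|\le C\eta^{-1/6}. \tag{12}$$

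By (4), the Wronskians $W_j=b_N\phi_j-a_N\dot\phi_j$ satisfy
$$\dot W_j=-a_N(\ddot\phi_j+q\phi_j)-\rho_N\dot\phi_j+\sigma_N\phi_j .$$
Pairing (11) with (12) term by term gives $\int_{I_j}|\dot W_j|\le C\sqrt L\,\eta^{5/6}$. Also $W_1(-\infty)=0$. So both $W_1$ and $W_2-W_2(0)$ are $O(\sqrt L\,\eta^{5/6})$ on $\Gamma$. Since $\phi_1,\phi_2$ are bounded on $\Gamma$, we obtain there
$$h\,a_N=\frac\pi\alpha\,(W_2\phi_1-W_1\phi_2)=\frac\pi\alpha W_2(0)\,\phi_1+O\big(\sqrt L\,\eta^{1/2}\big).$$
The remainder has $L^2(\Gamma)$ norm $O(\sqrt L\,\eta^{1/3})$. So does $(h-h(0))a_N$, by (11) and the bound $|h-h(0)|\le r\eta^{2/3}$. Together with (10), this proves the theorem with
$$z=\frac{\sqrt2\,\pi\,W_2(0)}{\alpha\,h(0)}.\qquad ∎$$

## Appendix. The factor $\sqrt L$ cannot be removed

This appendix is not used in the proof. It shows that the theorem becomes false if $\sqrt L$ is replaced by any function that is $o(\sqrt L)$ as $L\to\infty$.

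**Proposition.** *Let $N=1$, and fix $k$ with $\pi/h_+<k<\min(\pi/h_-,2\pi/h_+)$. For a suitable $\theta$ and all small $\eta$, there are admissible $h,f$ with $x^\star=0$, $L\asymp1/\eta$ and $\|f\|_*\asymp1$ such that*
$$\|u(\cdot,0)-z\operatorname{Ai}(-\alpha\,\cdot)\|_{L^2(\Gamma)}\ge c\eta^{-1/6}\qquad\text{for all }z\in\mathbb C,\ \alpha>0 .$$

*Proof.* Fix a small $\delta>0$. The constants in the proof may depend on $k$, but not on $\delta$.

*Construction.* Let $h$ first rise to $h_+-\delta$ over a length $O(1/\eta)$, subject to (1), ending at a point $x_1$ with $h'(x_1)=0$. Let it then climb to $h_+$ by $\asymp\delta\eta^{-2}$ smooth steps of small fixed width, with $h',|h''|<\eta^2$. Thus $L\eta\asymp\delta$.

Normalize the real solution $w_-$ by $\dot w_-^2+qw_-^2=1$ at $x_1$. This energy stays $\asymp1$ for $x\ge x_1$, and $w_-(x)$ depends only on the profile to the left of $x$. On a plateau, $w_-$ is a sinusoid of frequency $k_1\in(0,k)$. So the bounded function $w_-\cos kx$ has mean zero and mean square at least $c$. We can therefore place the steps one after another so that $w_-\cos kx\ge c$ on each.

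Let $f_N$ be constant on a short fixed-length interval beyond the last step, scaled so that $w=w_-$ to its left. Then $\|f\|_*\asymp1$. All modes $n\ge2$ are uniformly evanescent, so Lemmas 2 and 3 give
$$\tilde U\le C(\sqrt\delta+\tilde Z)\ \text{ for }x\ge\ell,\qquad \int\tilde Z^2\le C\delta,\qquad \int_{-R<x<x_1}U^2\le C/\eta .$$

*The steps excite mode $0$.* The function $\gamma=e^{ikx}(b_0-ikha_0)$ vanishes near $+\infty$. By (3), $\gamma'=-ikh'e^{ikx}v(x,1)$. On the steps $\beta=0$, so $v(x,1)=-\sqrt2\,w_-+O(\tilde U)$. Hence
$$|\gamma(x_1)|\ge c\delta-C\delta^{3/2}-C\eta\delta\ge c\delta .$$

*Mode $0$ reaches $\Gamma$.* Put
$$A=a_0-\tfrac12h'\langle p,s^2\rangle,\qquad B=b_0+\tfrac12h'Q_0\langle v,s^2\rangle .$$
On $[-R,x_1]$, system (3) gives $\dot A=B+O(\eta^2U)$ and $\dot B=-Q_0A+O(\eta^2U)$. These remainders have $L^1$ norm $O(\eta)$. Gronwall's inequality for $|B|^2+Q_0|A|^2$, with $\int h'\le C$, gives $c\delta\le|A|+|B|\le C$ on $\Gamma$.

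So on each subinterval of $\Gamma$ of bounded length, $A$ is within $O(\eta)$ of a combination of $e^{\pm ikx}$ of amplitude at least $c\delta$. Also $\|A-a_0\|_{L^2(\Gamma)}\le C\eta^{1/2}$.

*No Airy function fits.* Let $\mathcal Dy=y(\cdot+\pi/k)-2y+y(\cdot-\pi/k)$, with norms taken in $L^2(-R/2,-R/4)$. Since $\mathcal De^{\pm ikx}=-4e^{\pm ikx}$, we have $\|\mathcal Da_0\|\ge c\delta R^{1/2}-C$.

On $\Gamma$, (4) gives $a_1'=b_1/h+O(\eta U)$ and $(b_1/h)'=O(\eta^{2/3}U)$, so $\|\mathcal Da_1\|\le C$. The modes $n\ge2$ contribute at most $C$, as in Section 5. Thus
$$\|\mathcal Du(\cdot,0)\|\ge c\delta R^{1/2}-C.$$

Now let $y=z\operatorname{Ai}(-\alpha x)$. We may assume $\|y\|_{L^2(\Gamma)}\le C\eta^{-1/2}$, since otherwise $y$ is far from $u(\cdot,0)$. The ratio $\lambda^2\|\operatorname{Ai}''\|_{L^2(\lambda/8,\lambda)}/\|\operatorname{Ai}\|_{L^2(0,\lambda)}$ is bounded for $\lambda>0$. Taking $\lambda=\alpha R$ gives $\|\mathcal Dy\|\le CR^{-2}\|y\|_{L^2(\Gamma)}\le C$. Hence
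$$4\|u(\cdot,0)-y\|_{L^2(\Gamma)}\ge c\delta R^{1/2}-C.\qquad ∎$$

The class of profiles in [1] excludes intermediate plateaus. They can be given an arbitrarily small positive slope, because for fixed $\eta$ the solution depends continuously on $h$.

## References

1. A. Niclas, L. Seppecher, *Reconstruction of smooth shape defects in waveguides using locally resonant frequencies*, arXiv:2206.06441.
2. É. Bonnetier, A. Niclas, L. Seppecher, G. Vial, *The Helmholtz problem in slowly varying waveguides at locally resonant frequencies*, arXiv:2202.08179.
3. A. Niclas, L. Seppecher, *Layer stripping approach to reconstruct shape variations in waveguides using locally resonant frequencies*, SIAM J. Appl. Math. 84 (2024), 75–96.
4. S. W. Rienstra, *Cut-on, cut-off transition of sound in slowly varying flow ducts*, Aerotecnica Missili e Spazio 79 (2000), 93–96.
5. F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.
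6. V. Pagneux, N. Amir, J. Kergomard, *A study of wave propagation in varying cross-section waveguides by modal decomposition. Part I*, J. Acoust. Soc. Am. 100 (1996), 2034–2048.
7. P. D'Ancona, R. Racke, *Evolution equations on non flat waveguides*, arXiv:1010.0817.
8. T. J. Christiansen, K. Datchev, *Resolvent estimates, wave decay, and resonance-free regions for star-shaped waveguides*, arXiv:1910.01038.
9. J.-F. Mercier, A. Maurel, *Acoustic propagation in non-uniform waveguides: revisiting Webster equation using evanescent boundary modes*, Proc. R. Soc. A 469 (2013), no. 2156.
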